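# de Sitter Vacua, Universes & the Lifetime of Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charge-$p$ Schwinger model has $p$ de Sitter-invariant Hadamard states, which are labelled by a topological local operator. We prove that this is the only way to obtain degenerate de Sitter vacua. In any dimension, consider a local quantum field theory that has a Hartle-Hawking state and responds causally to changes of the metric. Its locally normal invariant states are in bijection with the states on its algebra of topological local operators. A symmetry is therefore spontaneously broken if and only if some topological local operator is charged under it. We then bound how long order can survive when no such operator protects it. The lifetime is at most exponential in a relative entropy, which for a symmetry is bounded by the energy of one domain wall in units of the de Sitter temperature. Neither result uses solvability or weak coupling.

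## 1 Introduction

Our subject is the number of vacua that a quantum field theory can have in de Sitter space. The usual expectation is that there is only one, because fluctuations on the scale of the horizon restore any symmetry [1]. Aguilera-Damia, Anninos, Anous, Gleeson and Rios Fukelman recently found an exception [2]. They solved the Schwinger model with fermions of charge $p$ on dS$_2$, and constructed $p$ invariant Hadamard states with a spontaneously broken $\mathbb Z_p$ symmetry. The model has a topological local operator, which splits it into sectors known as universes [3,4].

This leaves open how general the mechanism is, and whether there are others. The authors of [2] anticipated similar behaviour in four dimensions and in adjoint QCD$_2$. Letsios and Vitouladitis have since suggested, from a study of the free compact scalar, that true symmetry breaking in dS$_D$ requires a $(D-1)$-form symmetry, that is, a topological local operator [5].

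We establish two results.

1. **Vacua are universes.** Under the three assumptions of section 3.1, each universe contains exactly one pure de Sitter vacuum, and there are no others. This gives the exact count and the converse that are missing from [2], in every dimension, and proves the expectation of [5] within this framework.
2. **Unprotected order has a bounded lifetime.** A correlation of size $c$ between a late-time observer and the exterior survives for at most $\exp[\mathrm{const}\,(L+\log2)/c^4]$ Hubble times, with explicit constants. Here $L$ is a relative entropy, and for a symmetry it is at most $\mathcal E_{\rm wall}/T_{\rm dS}$.

The closest earlier work is that of Borchers and Buchholz [6]. They showed that the invariant vectors in a de Sitter vacuum representation are generated by the centre of the observable algebra, and that this centre lies in the algebra of a static patch. We use their theorem as an input. It does not forbid symmetry breaking without topological operators, and in section 3.4 we give an example that satisfies their axioms and does exactly that. Our additional step is to squeeze the static patch to a point by perturbing the metric. Fewster used a deformation of this kind to study the split property [7].

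Uniqueness of the vacuum is known for free fields [8]. Relaxation to it is known to all orders of perturbation theory [9], and interacting models have been constructed on dS$_2$ [10]. Relative entropies have been used to exclude symmetry breaking in statistical mechanics [11], and as order parameters in field theory [12]. Our second result resembles the semiclassical observation that a de Sitter vacuum decays within a time exponential in the horizon entropy [13]. Ours is an inequality for fields on a fixed background, and involves no instanton approximation.

### Outline of the paper

In section 2 we quantize a $D$-dimensional version of the $p$-Schwinger model, as a guide to what follows. In section 3 we classify the vacua of a general theory. In section 4 we prove the lifetime bound. In section 5 we discuss interacting gauge theories, for which our conclusions are conditional. The facts we need from modular theory are collected in appendix A.

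## 2 pUniverses on dS$_D$

We take $D\ge2$ and set the de Sitter length to one, so that $T_{\rm dS}=1/2\pi$ and

$$ds^2=-d\tau^2+\cosh^2\tau\,d\Omega_{D-1}^2 . \tag{2.0.1}$$

The ingredients of this section are standard [14].

### 2.1 The model

Couple a compact scalar $B\cong B+2\pi$ to a $U(1)$ gauge field $C$ of degree $D-1$, whose field strength is dual to a scalar $E$:

$$S=\int d^Dx\sqrt{-g}\left[-\frac{f^2}{2}(\partial B)^2+\frac{E^2}{2q^2}+\frac{p}{2\pi}BE\right],\qquad p=1,2,\dots \tag{2.1.1}$$

For $D=2$ and $f^2=1/4\pi$ this is the bosonized $p$-Schwinger model. For $D=4$ it is the gauged superfluid proposed in [2].

### 2.2 Hilbert space

The momentum conjugate to $C$ is $k=E/q^2+pB/2\pi$. Gauss' law makes it constant in space, which also forbids winding of $B$ when $D=2$. It is conjugate to the angle $\oint C$, so it is a conserved integer. The periodicity of $B$ identifies $(B,k)\cong(B+2\pi,k+p)$. The invariant variables are

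$$\phi=f\left(B-\frac{2\pi k}{p}\right),\qquad \hat U=e^{2\pi ik/p}=\exp\left[iB+\frac{2\pi i}{pq^2}E\right]. \tag{2.2.1}$$

The electric energy density is $E^2/2q^2=\frac12m^2\phi^2$ with $m=pq/2\pi f$. Thus $\phi$ is a free massive field, and

$$\mathcal H=\mathbb C^p\otimes\mathcal F_m,\qquad \Omega=\frac1{\sqrt p}\sum_{k=0}^{p-1}|k\rangle\otimes|{\rm BD}\rangle . \tag{2.2.2}$$

Here $\mathcal F_m$ is the Bunch-Davies Fock space and $\Omega$ is the Hartle-Hawking state. The observables of any region are generated by $\phi$ in that region and by $\hat U$. By (2.2.1), $\hat U$ can be measured near any point, and it does not depend on the point. The $\mathbb Z_p$ symmetry $B\to B+2\pi/p$ multiplies $\hat U$ by a phase and permutes the $p$ invariant states $|k\rangle\otimes|{\rm BD}\rangle$.

## 3 Vacua of a general quantum field theory

### 3.1 Local algebras and the Hartle-Hawking state

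Let $G=SO_0(1,D)$. A region is a non-empty open set, and $\mathcal D(S)$ is the open domain of dependence of a spatial ball $S$. We describe a theory by the von Neumann algebras $\mathcal A(O)$ of observables in each region $O$, acting on a Hilbert space $\mathcal H$. We write $\mathcal M$ for the algebra of the whole spacetime and $\mathcal Z$ for its centre. A prime denotes the commutant. We make three assumptions.

**(I) Locality.** The algebra of a union of regions is generated by their algebras. Algebras of spacelike separated regions commute. A continuous unitary representation $U$ of $G$ acts by $\alpha_g(\mathcal A(O))=\mathcal A(gO)$, where $\alpha_g=\mathrm{Ad}\,U(g)$.

**(II) Hartle-Hawking state.** There is an invariant unit vector $\Omega$, cyclic for $\mathcal M$. The state $\omega=\langle\Omega,\cdot\,\Omega\rangle$ satisfies the KMS condition at temperature $T_{\rm dS}$ on each static patch $W$, with respect to its boosts $\delta_t$.

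**(III) Response to the metric.** Let $h_{ij}$ be the round metric on $S^{D-1}$. Let $v$ be a smooth time-dependent vector field on the sphere, compactly supported in $0<\tau<\epsilon$, and set

$$g_v=-d\tau^2+\cosh^2\tau\;h_{ij}(dx^i-v^id\tau)(dx^j-v^jd\tau). \tag{3.1.1}$$

Then there is a $*$-automorphism $\beta_v$ of $\mathcal M$ with the following property. If $O\subset\{\tau>\epsilon\}$, and every past-inextendible $g_v$-causal curve from $O$ meets a ball $S\subset\{\tau=0\}$, then

$$\beta_v(\mathcal A(O))\subset\mathcal A(\mathcal D(S)). \tag{3.1.2}$$

The map $\beta_v$ is Heisenberg evolution through the perturbed metric, known as relative Cauchy evolution [15]. Assumption (III) says that this evolution is causal, and that a temporary change of the metric does not take us out of the Hilbert space. We assume neither Haag duality nor the split property.

Let $\Pi$ project onto the $G$-invariant vectors. From (I) and (II), Borchers and Buchholz prove the following [6, Theorems 3.4 and 4.3, Propositions 4.1 and 5.1].

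- **(B1)** $\Omega$ is cyclic for every $\mathcal A(O)$. It is therefore separating whenever some region is spacelike to $O$.
- **(B2)** $\mathcal M'=\mathcal Z$, and $G$ fixes every element of $\mathcal Z$.
- **(B3)** For $A\in\mathcal A(W)$ the weak limit
$$\bar A=\lim_{T\to\infty}\frac1T\int_0^Tdt\,\alpha_{\delta_t}(A) \tag{3.1.3}$$
exists. The map $A\mapsto\bar A$ is normal, its range is $\mathcal Z$, and $\bar A\Omega=\Pi A\Omega$.

#### A note on nomenclature

A **topological local operator** is one that belongs to every region, however small. These operators form the algebra

$$\mathcal T=\bigcap_O\mathcal A(O). \tag{3.1.4}$$

By (I) they commute with all observables, so $\mathcal T\subset\mathcal Z$. A **universe** is a minimal projection of $\mathcal T$.

We allow states that are not known in advance to lie in $\mathcal H$. A **locally normal state** consists of a unit vector $\Psi$ in some Hilbert space, together with a normal unital representation $\pi_W$ of each $\mathcal A(W)$ on that space. Two of these representations must agree on $\mathcal A(W_1\cap W_2)$ whenever the patches overlap. We identify states with the same correlators. Local normality plays the role of the Hadamard condition for a general theory.

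A **vacuum** is a locally normal state whose expectation values are $G$-invariant. We impose no thermality or analyticity on it. Our pure vacua correspond to the pUniverses of [2]. The vectors $\hat U^n\Omega$, which are called vacua there, all define the single mixed state $\omega$.

### 3.2 Summary: Every vacuum is a mixture of universes

> **Result 1.** Assume (I)–(III). Then $\mathcal Z=\mathcal T$, and the invariant vectors in $\mathcal H$ are the closure of $\mathcal T\Omega$. Restriction to $\mathcal T$ is a bijection from the vacua onto the normal states of $\mathcal T$. A symmetry leaves every vacuum invariant if and only if it acts trivially on $\mathcal T$.

Suppose that $\mathcal T$ has finite dimension $n$, with universes $e_1,\dots,e_n$. Then every vacuum is a mixture of the $n$ pure vacua $e_i\Omega/\|e_i\Omega\|$:

$$\boxed{\#\{\text{pure de Sitter vacua}\}=\#\{\text{universes}\}} \tag{3.2.1}$$

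Since $e_i\in\mathcal A(O)$, a measurement in an arbitrarily small region tells these vacua apart with certainty. If $\mathcal T=\mathbb C$, the Hartle-Hawking state is the only vacuum, however many the theory has in flat space.

### 3.3 Calculations

#### First calculation: Squeezing the static patch

Let $\vartheta\in[0,\pi]$ be the angle from the north pole. Take $W=\{\cos\vartheta>|\tanh\tau|\}$, fix $0<\epsilon<\pi/4$, and put $W_\epsilon=W\cap\{\tau>\epsilon\}$.

If $O$ has compact closure in $W$, then $\delta_tO\subset W_\epsilon$ for all large $t$. Hence $\bar A\in\mathcal A(W_\epsilon)$ for $A\in\mathcal A(O)$. Such operators $A$ form a weakly dense $*$-subalgebra of $\mathcal A(W)$, so (B3) gives

$$\mathcal Z\subset\mathcal A(W_\epsilon). \tag{3.3.1}$$

Choose a smooth function $\zeta\geq0$, compactly supported in $(0,\epsilon)$, with $\int\zeta\,d\tau=1$. Take the smooth shift vector

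$$v=\frac{\pi\,\zeta(\tau)}{\sin\epsilon}\,\sin\vartheta\;\partial_\vartheta . \tag{3.3.2}$$

A causal curve of $g_v$ obeys $|\dot x-v|_h\le1/\cosh\tau\le1$. For $0\le\tau_1\le\tau_2\le\epsilon$ this implies

$$\vartheta(\tau_1)\le\vartheta(\tau_2)+(\tau_2-\tau_1)-\frac{\pi}{\sin\epsilon}\int_{\tau_1}^{\tau_2}\zeta\,\sin\vartheta\;d\tau . \tag{3.3.3}$$

Follow such a curve to the past from $W_\epsilon$. Until it reaches $\tau=\epsilon$ it stays in the past set $\cos\vartheta>\tanh\tau$, so $\vartheta(\epsilon)<\pi/2$. By (3.3.3), $\vartheta<\pi/2+\epsilon<\pi-\epsilon$ throughout $[0,\epsilon]$.

Suppose that also $\vartheta\ge\epsilon$ throughout. Then $\sin\vartheta\ge\sin\epsilon$, and (3.3.3) gives $\vartheta(0)<\pi/2+\epsilon-\pi<0$, which is impossible. So $\vartheta<\epsilon$ at some time in $[0,\epsilon]$. A second use of (3.3.3) gives $\vartheta(0)<2\epsilon$.

Every such curve therefore meets the ball $S_\epsilon=\{\tau=0,\ \vartheta<2\epsilon\}$. An automorphism maps the centre onto itself, so by (III)

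$$\mathcal Z=\beta_v(\mathcal Z)\subset\beta_v(\mathcal A(W_\epsilon))\subset\mathcal A(\mathcal D(S_\epsilon)). \tag{3.3.4}$$

The perturbed metric has dropped out, and this is a statement about de Sitter space itself. By (B2) it also holds for every image of $\mathcal D(S_\epsilon)$ under $G$. Every region contains such an image once $\epsilon$ is small enough. Hence

$$\boxed{\mathcal Z=\mathcal T} \tag{3.3.5}$$

By (B1) and (B3), $\mathcal Z\Omega=\Pi\mathcal A(W)\Omega$ is dense in $\Pi\mathcal H$. This proves the first part of Result 1.

The argument has no counterpart in Minkowski space. There the centre lies only in unbounded regions, which no compactly supported change of the metric can squeeze.

#### Second calculation: All the vacua

Let $(\pi_W,\Psi)$ be a vacuum, and set $\rho_W(A)=\langle\Psi,\pi_W(A)\Psi\rangle$. This state is normal and boost invariant, so (3.1.3) gives

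$$\rho_W(A)=\rho_W(\bar A). \tag{3.3.6}$$

By invariance and (B2), the restriction of $\rho_W$ to $\mathcal T$ does not depend on $W$.

The algebra $\mathcal T$ is abelian, and $\Omega$ is cyclic and separating for it on $\Pi\mathcal H$. Every normal state on $\mathcal T$ is therefore the state of some unit vector $\psi\in\Pi\mathcal H$. Choose $\psi$ to match $\rho_W$ on $\mathcal T$. The state of $\psi$ also satisfies (3.3.6), so

$$\rho_W(A)=\langle\psi,A\psi\rangle\qquad\text{for all }W\text{ and }A\in\mathcal A(W). \tag{3.3.7}$$

It remains to compare correlators that do not fit inside one static patch. Let $e\in\mathcal T$ be the support projection of $\psi$, so that $\mathcal T\psi$ and $\mathcal Te\Omega$ have the same closure. Since $\mathcal T\subset\mathcal A(O)$, (B1) shows that $\mathcal A(O)\psi$ is dense in $e\mathcal H$ for every region $O$.

By (3.3.7), the formula

$$V_W\,A\psi=\pi_W(A)\Psi,\qquad A\in\mathcal A(W), \tag{3.3.8}$$

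defines an isometry on $e\mathcal H$, and $V_WA=\pi_W(A)V_W$. If $W_1$ and $W_2$ overlap, their isometries agree on the dense set $\mathcal A(W_1\cap W_2)\psi$, so they are equal. Any two static patches are joined by a chain of overlapping ones. There is thus a single isometry intertwining all the $\pi_W$, and

$$\boxed{\langle\Psi,\pi_{W_1}(A_1)\cdots\pi_{W_r}(A_r)\Psi\rangle=\langle\psi,A_1\cdots A_r\,\psi\rangle} \tag{3.3.9}$$

A vacuum is therefore determined by its restriction to $\mathcal T$. Conversely, every normal state on $\mathcal T$ comes from an invariant vector $\psi$, and so from a vacuum.

#### Third calculation: Symmetries

A symmetry $\gamma$ is a family of automorphisms of the $\mathcal A(W)$ that agree on overlaps, preserve the algebra of each subregion, and commute with $G$. It need not be implemented on $\mathcal H$ by a unitary.

Such a family preserves $\mathcal T$. It also maps a vacuum $(\pi_W,\Psi)$ to a vacuum $(\pi_W\circ\gamma,\Psi)$. By the second calculation, these two vacua coincide exactly when they agree on $\mathcal T$. Normal states separate the elements of $\mathcal T$, so $\gamma$ fixes every vacuum if and only if it fixes every element of $\mathcal T$. This completes the proof of Result 1.

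A symmetry that moves an element of $\mathcal T$ fails to commute with a generator of the $(D-1)$-form symmetry. This is the mixed anomaly of [2], which is therefore necessary for symmetry breaking as well as sufficient. In particular, a connected symmetry group acting continuously is never broken when the number of universes is finite.

### 3.4 Two examples

#### The top-form model

Consider the model of section 2. Assumptions (I) and (II) are standard properties of the Bunch-Davies state.

For (III), evolution through $g_v$ is causal, leaves $\hat U$ alone, and maps the Bunch-Davies state to a pure Gaussian Hadamard state. When the Cauchy surfaces are compact, any two such states have unitarily equivalent Fock representations [16]. The evolution therefore extends to an automorphism of $\mathcal M$.

The Fock representation is irreducible, so $\mathcal T$ is generated by $\hat U$ and has dimension $p$.

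Now take any regular state whose $\phi$ two-point function is Hadamard, whether Gaussian or not. This two-point function differs from the Bunch-Davies one by a smooth kernel. The slices are compact, so the expected total particle number is finite. The state is then a density matrix on (2.2.2) [17, Theorem 5.2.14], and in particular it is locally normal.

We conclude that the model has **exactly $p$ pure invariant Hadamard states in every dimension**. For $D=2$ this shows that the list in [2] is complete. For $D=4$ it confirms the proposal made there. In this Gaussian example the count can also be obtained from [8].

#### A field on a brane

The next example shows that (III) cannot be dropped. Take a free field $\phi$ of mass $m>0$ on dS$_{D+1}$ in the Bunch-Davies state. Restrict it to the timelike hypersurface $X_{D+1}=0$, which is a copy of dS$_D$. Let $\nu=\mathrm{diag}(1,-1)$ act on an extra factor $\mathbb C^2$, and let $\mathcal A(O)$ be generated by the exponentials of

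$$\Phi=\phi|_{{\rm dS}_D}+\nu \tag{3.4.1}$$

smeared in $O$. Take $\Omega=|{\rm BD}\rangle\otimes(1,1)/\sqrt2$, and let $\mathcal H$ be the space generated from it.

Assumptions (I) and (II) are inherited from $\phi$. The only invariant vectors lie in $|{\rm BD}\rangle\otimes\mathbb C^2$, so $\mathcal Z$ is spanned by $1$ and $\nu$. There are two vacua $\omega_\pm$ with $\langle\Phi\rangle=\pm1$, and the symmetry $\Phi\to-\Phi$ exchanges them.

Nevertheless $\nu$ is not local. For $X_{D+1}=\sin y$ with $|y|<\pi/2$, the bulk metric is $dy^2+\cos^2y\,ds^2_{{\rm dS}_D}$. The bulk field equation has a solution $w(y)$ with

$$w''-D\tan y\;w'=m^2w,\qquad w(0)=1 . \tag{3.4.2}$$

On the slice $X_0=0$ this solution is smooth away from the two points $X_{D+1}=\pm1$. Both points are spacelike to all of dS$_D$. Given a bounded region $O$, we can cut off the Cauchy data near these points without changing the solution on $O$. We obtain a smooth global solution equal to $1$ on $O$.

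On $\mathcal A(O)$, the states $\omega_\pm$ are therefore represented by two coherent vectors in the same Fock space. These vectors are not orthogonal, so $\|\omega_+-\omega_-\|<2$ on $\mathcal A(O)$. Since $\omega_+(\nu)-\omega_-(\nu)=2$, we have $\nu\notin\mathcal A(O)$.

Thus $\mathcal T=\mathbb C$, although a symmetry is broken. The brane field escapes Result 1 because its evolution depends on data in the bulk.

## 4 The lifetime of order

Result 1 is a statement about infinite times. A theory with a single universe can still have very long-lived phases, and we now bound how long they last. This section uses only (I) and (II).

### 4.1 Summary: Order decays in a time exponential in an entropy

Use planar coordinates $ds^2=-dt^2+e^{2t}d\mathbf x^2$. The boosts of the observer at the origin are $\delta_s(t,\mathbf x)=(t+s,e^{-s}\mathbf x)$. Let $\mathcal D_R$ be the domain of dependence of the ball $\{t=0,\ |\mathbf x|<R\}$. Following light rays back to $t=0$ gives

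$$\delta_s\mathcal D_R\subset\mathcal D_{1+(R-1)e^{-s}}\subset\mathcal D_R\qquad (R\ge1,\ s\ge0). \tag{4.1.1}$$

Fix $R>1$ and a time step $s>0$, and write $\alpha=\alpha_{\delta_s}$. The algebras

$$\mathcal N_n=\alpha^n(\mathcal A(\mathcal D_R)),\qquad\mathcal N_0\supset\mathcal N_1\supset\cdots, \tag{4.1.2}$$

describe a ball of physical radius $R$ at time $ns$. By (B1), $\Omega$ is cyclic and separating for each of them.

For an exterior operator $b\in\mathcal N_0'$ with $\|b\|\le1$, define

$$c_n(b)=\sup\big\{|\omega(ab)-\omega(a)\omega(b)|\;:\;a\in\mathcal N_n,\ \|a\|\le1\big\}. \tag{4.1.3}$$

This is the largest correlation with $b$ that is still available at time $ns$. It is at most one, and it does not increase with $n$.

Let $\gamma=\mathrm{Ad}\,V$ be a symmetry, where $V$ is unitary and $V\Omega=\Omega$. We compare three states on the maximal $C^*$ tensor product of $\mathcal N_1$ and $\mathcal N_0'$:

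$$\hat\omega(a\otimes b)=\omega(ab),\qquad\sigma_0(a\otimes b)=\omega(a)\omega(b),\qquad\sigma_\gamma(a\otimes b)=\omega(\gamma(a)b). \tag{4.1.4}$$

In $\sigma_0$ the correlations across the shell between the two regions have been erased. In $\sigma_\gamma$ a domain wall has been placed in the shell. The costs of these operations are the relative entropies

$$L_0=S(\sigma_0\|\hat\omega),\qquad L_\gamma=S(\sigma_\gamma\|\hat\omega), \tag{4.1.5}$$

which take values in $[0,\infty]$. The first is the mutual information with its arguments exchanged, known classically as the lautum information [18]. Both are defined using a single time step.

> **Result 2.** Assume (I) and (II), and suppose that $c_n(b)\ge c>0$ for some $n\geq1$. Then
> $$n\le\exp\left[\frac{8\,(L_0+\log2)}{c^4}\right]. \tag{4.1.6}$$
> If in addition $VbV^*=e^{i\theta}b$ and $\chi=|1-e^{i\theta}|\neq0$, then
> $$n\le\exp\left[\frac{64\,(L_\gamma+\log2)}{\chi^2c^4}\right]. \tag{4.1.7}$$

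This can be restated for a metastable phase. Suppose that a state $\rho$ on $\mathcal N_0$ occurs in the Hartle-Hawking state with weight $w>0$, meaning that $w\rho\le\omega$. Then $w\rho(a)=\omega(ab_0)$ for some $b_0\in\mathcal N_0'$ with $0\le b_0\le1$. Applying (4.1.6) to $b=2b_0-1$ gives, for $n\ge2$,

$$\|\rho-\omega\|_{\mathcal N_n}\le\frac1{2w}\left[\frac{8(L_0+\log2)}{\log n}\right]^{1/4}. \tag{4.1.8}$$

For $p>1$, the model of section 2 shows how order can last forever. There $\hat U$ lies in both $\mathcal N_1$ and $\mathcal N_0'$. The operator $|\hat U\otimes1-1\otimes\hat U|^2$ has zero expectation value in $\hat\omega$, but not in $\sigma_0$ or $\sigma_\gamma$. Both entropies are therefore infinite.

### 4.2 Calculations

The idea is that a long-lived correlation produces two operators, one on each side of the shell, that agree almost perfectly in the state $\hat\omega$. Their disagreement is rare in $\hat\omega$ and common in $\sigma_0$, which forces $L_0$ to be large.

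Let $\Delta_k$ and $J_k$ be the modular operator and conjugation of $(\mathcal N_k,\Omega)$. For $\lambda=e^\mu>1$, define

$$r_\lambda(x)=\frac{\lambda}{\lambda+x},\qquad F=r_\lambda-r_{1/\lambda},\qquad\xi=b\Omega-\omega(b)\Omega,\qquad\eta_k=F(\Delta_k)\,\xi . \tag{4.2.1}$$

Note that $\|\xi\|\le1$, and that $\xi$ and $\eta_k$ are orthogonal to $\Omega$.

#### First calculation: Creating $\eta_k$ from either side

Since $b\in\mathcal N_0'\subset\mathcal N_k'$, the Fourier representation (A.2.1) shows that

$$b_k=\int dt\,\frac{\sin\mu t}{\sinh\pi t}\,\Delta_k^{it}\,b\,\Delta_k^{-it} \tag{4.2.2}$$

lies in $\mathcal N_k'$ and satisfies $b_k\Omega=F(\Delta_k)b\Omega$. Its norm is at most $\mu/2$.

Next, $\tilde b=J_kb^*J_k$ lies in $\mathcal N_k$, and $b\Omega=\Delta_k^{1/2}\tilde b\,\Omega$. By (A.2.2), the operator

$$a_k=\int dt\,\frac{\lambda^{1/2-it}-\lambda^{-1/2+it}}{2\cosh\pi t}\,\Delta_k^{it}\,\tilde b\,\Delta_k^{-it} \tag{4.2.3}$$

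lies in $\mathcal N_k$ and also satisfies $a_k\Omega=F(\Delta_k)b\Omega$. Its norm is at most $\cosh(\mu/2)$.

Using $\mu/2\le\sinh(\mu/2)$, we obtain

$$a_k\Omega=b_k\Omega=\eta_k+F(1)\,\omega(b)\,\Omega,\qquad\|a_{k+1}\|+\|b_k\|\le\sqrt\lambda . \tag{4.2.4}$$

#### Second calculation: $\eta_k$ carries the correlation

Let $a\in\mathcal N_k$ with $\|a\|\le1$. Its connected correlator with $b$ is $\langle a^*\Omega,\xi\rangle$. Insert $1=F+(1-r_\lambda)+r_{1/\lambda}$, evaluated at $\Delta_k$, and use

$$1-r_\lambda(x)\le\frac{x^{1/2}}{2\sqrt\lambda},\qquad r_{1/\lambda}(x)\le\frac{x^{-1/2}}{2\sqrt\lambda}. \tag{4.2.5}$$

By (A.1.1), $\|\Delta_k^{1/2}a^*\Omega\|\le1$ and $\|\Delta_k^{-1/2}\xi\|\le1$. Each of the last two terms therefore contributes at most $1/(2\sqrt\lambda)$, and

$$c_k(b)\le\|\eta_k\|+\lambda^{-1/2}. \tag{4.2.6}$$

From now on we take $\lambda=4/c^2$. Since $c_k(b)\ge c_n(b)\ge c$ for $k\le n$, we find

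$$\|\eta_k\|\ge c/2,\qquad 0\le k\le n . \tag{4.2.7}$$

#### Third calculation: A step in which little changes

By (A.1.2), the operators $r_\lambda(\Delta_k)$ decrease with $k$, and they lie between $0$ and $1$. Their differences $d_k=r_\lambda(\Delta_k)-r_\lambda(\Delta_{k+1})$ therefore satisfy $0\le d_k^2\le d_k$. The sum telescopes:

$$\sum_k\|d_k\xi\|^2\le\sum_k\langle\xi,d_k\xi\rangle\le1 . \tag{4.2.8}$$

The same holds with $1/\lambda$ in place of $\lambda$. The triangle inequality then gives $\sum_k\|\eta_k-\eta_{k+1}\|^2\le4$. Hence there is some $k\in\{0,\dots,n-1\}$ with

$$\|\eta_{k+1}-\eta_k\|^2\le4/n . \tag{4.2.9}$$

#### Fourth calculation: A test that separates the states

Translate this step back to the initial time, and define

$$Y=\alpha^{-k}(a_{k+1})\otimes1-1\otimes\alpha^{-k}(b_k),\qquad X=\lambda^{-1}Y^*Y . \tag{4.2.10}$$

The two operators in $Y$ lie in $\mathcal N_1$ and $\mathcal N_0'$ respectively. By (4.2.4), $0\le X\le1$, and the two operators have the same expectation value. Using the invariance of $\Omega$,

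$$\hat\omega(X)=\frac{\|\eta_{k+1}-\eta_k\|^2}{\lambda}\le\frac1n,\qquad\sigma_0(X)=\frac{\|\eta_{k+1}\|^2+\|\eta_k\|^2}{\lambda}\ge\frac{c^4}{8}. \tag{4.2.11}$$

The inequality (A.1.3) now gives

$$\boxed{L_0+\log2\ \ge\ \frac{c^4}{8}\,\log n} \tag{4.2.12}$$

which is (4.1.6).

Suppose next that $b$ is charged, so that $\omega(b)=0$. The unitary $V$ preserves each $\mathcal N_k$ and fixes $\Omega$, so it commutes with each $\Delta_k$. Thus $V\eta_k=e^{i\theta}\eta_k$, and

$$\sigma_\gamma(X)=\lambda^{-1}\,\|e^{i\theta}\eta_{k+1}-\eta_k\|^2 . \tag{4.2.13}$$

By (4.2.7) and (4.2.9), the norm on the right is at least $\chi c/2-2/\sqrt n$. There are two cases.

- If $n\ge64/(\chi^2c^2)$, this norm is at least $\chi c/4$. Then $\sigma_\gamma(X)\ge\chi^2c^4/64$, and (A.1.3) gives (4.1.7).
- Otherwise $n<y\le2^y$ with $y=64/(\chi^2c^4)$, and (4.1.7) holds because $L_\gamma\ge0$.

This completes the proof of Result 2.

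### 4.3 The cost of a domain wall

We now bound $L_\gamma$ by an energy. Take $R=6$ and $s=2$, so that $\mathcal N_1\subset\mathcal A(\mathcal D_2)$ by (4.1.1). Suppose that the symmetry defect can end. By this we mean that there is a unitary $u\in\mathcal A(\mathcal D_3)$ with

$$u^*a\,u=\gamma(a)\qquad\text{for all }a\in\mathcal A(\mathcal D_2). \tag{4.3.1}$$

The vector $u\Omega$ describes a domain wall in the shell $2<|\mathbf x|<3$. Since $u$ commutes with $\mathcal N_0'$, this vector induces the state $\sigma_\gamma$.

Place a second comoving observer at a point $\mathbf x_*$ with $|\mathbf x_*|=9/2$. Let $W_*$ be their static patch and $H$ its boost generator. Let $\mathcal D_*$ be the domain of dependence of the ball $\{t=0,\ |\mathbf x-\mathbf x_*|<1\}$.

The region $\mathcal D_*$ lies in $\mathcal D_6$ and is spacelike to $\mathcal D_3$. Hence $\mathcal N_1$, $\mathcal N_0'$ and $u$ all belong to $\mathcal A(\mathcal D_*)'$. Let $\Delta_*$ be the modular operator of $\mathcal A(\mathcal D_*)$, so that $\Delta_*^{-1}$ is that of the commutant. Monotonicity of relative entropy and (A.1.4) give

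$$L_\gamma\le\langle u\Omega,\log\Delta_*\;u\Omega\rangle . \tag{4.3.2}$$

We have $\mathcal D_*\subset W_*$. By (4.1.1) with $R=1$, the forward boosts of $W_*$ map $\mathcal D_*$ into itself. By (II), these boosts are the modular flow of $\mathcal A(W_*)$, whose modular operator is $e^{-2\pi H}$. So $\mathcal A(\mathcal D_*)\subset\mathcal A(W_*)$ is a half-sided modular inclusion.

The theorem of Wiesbrock and Araki-Zsidó [19] then provides a self-adjoint operator $P\ge0$ such that $\log\Delta_*=2\pi(P-H)$ on the common domain of $P$ and $H$. In theories with a stress tensor, such an operator is identified with the null energy flowing through the horizon [20]. We do not need that identification here.

If $u\Omega$ lies in the common domain, then

$$\mathcal E_{\rm wall}=\langle u\Omega,(P-H)\,u\Omega\rangle \tag{4.3.3}$$

is finite, and $L_\gamma\le\mathcal E_{\rm wall}/T_{\rm dS}$. By (4.1.7), a charged correlation of size $c$ can survive until time $t=2n$ only if

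$$\boxed{t\ \le\ 2\exp\left[\frac{64}{\chi^2c^4}\left(\frac{\mathcal E_{\rm wall}}{T_{\rm dS}}+\log2\right)\right]} \tag{4.3.4}$$

This is an Arrhenius bound that holds at any coupling. Any unitary satisfying (4.3.1) may be used, so a trial wall is enough. The same argument bounds $L_0$ by the energy of any unitary in $\mathcal A(\mathcal D_*)'$ that prepares $\sigma_0$.

Semiclassical tunnelling suggests that the exponential dependence on the wall energy cannot be avoided. We make no claim that the constants, or the power of $c$, are optimal.

## 5 Gauge theories?

We have verified (I)–(III) only for the model of section 2. They are expected to hold for ordinary Lagrangian theories with a reflection-positive sphere path integral, but we have not proved this. The following statements are conditional on these assumptions and on the standard count of topological local operators.

- Massless $SU(N)$ adjoint QCD$_2$ has exponentially many vacua in flat space, grouped into $N$ universes [4]. On dS$_2$ it has exactly $N$ pure vacua. Only the part of the degeneracy that distinguishes universes survives.
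- The $p$-Schwinger model with a fermion mass has exactly $p$ pure vacua at every mass and theta angle. Phase transitions in flat space do not change this number.
- Adding a unit-charge fermion, however heavy, removes the one-form symmetry and leaves a single vacuum. The former pUniverses can then only be metastable, with lifetimes bounded as in section 4 whenever the entropies there are finite.

The last statement bears on the suggestion in [2] that the $p$ vacua are microstates of the horizon. On a fixed background, Result 1 ties any exact degeneracy to a $(D-1)$-form global symmetry. If quantum gravity forbids such symmetries, then one should expect at most an approximate degeneracy. Our results do not include dynamical gravity, so this last inference is heuristic.

## A Modular theory

### A.1 Definitions

We use the following standard facts [21]. Let $\Omega$ be cyclic and separating for a von Neumann algebra $\mathcal N$. The modular operator $\Delta$ and conjugation $J$ both fix $\Omega$. Conjugation by $\Delta^{it}$ preserves $\mathcal N$ and $\mathcal N'$, and $J\mathcal NJ=\mathcal N'$. Moreover,

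$$\Delta^{1/2}a\Omega=Ja^*\Omega\quad(a\in\mathcal N),\qquad\Delta^{-1/2}b\Omega=Jb^*\Omega\quad(b\in\mathcal N'). \tag{A.1.1}$$

If $\Omega$ is also cyclic for a subalgebra $\mathcal N_1\subset\mathcal N$, then $\Delta_1\ge\Delta$ as quadratic forms. Consequently

$$(\lambda+\Delta_1)^{-1}\le(\lambda+\Delta)^{-1},\qquad\lambda>0 . \tag{A.1.2}$$

Araki's relative entropy does not increase under unital completely positive maps. Apply this to the two-outcome measurement defined by $0\le X\le1$, and write $x=\sigma(X)$ and $y=\hat\omega(X)$. Then

$$S(\sigma\|\hat\omega)\ge x\log\frac xy+(1-x)\log\frac{1-x}{1-y}\ge x\log\frac1y-\log2 . \tag{A.1.3}$$

Finally, for a unitary $u\in\mathcal N$, the relative entropy on $\mathcal N$ of the state of $u\Omega$ with respect to that of $\Omega$ is

$$S(\omega_{u\Omega}\|\omega)=-\langle u\Omega,\log\Delta\;u\Omega\rangle . \tag{A.1.4}$$

### A.2 Integrals

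Let $x=e^z$ and $\lambda=e^\mu$. The integral $\int_0^\infty dt\,\sin(\kappa t)/\sinh\pi t=\frac12\tanh\frac\kappa2$ gives

$$F(x)=\frac{\sinh\mu}{\cosh\mu+\cosh z}=\int_{-\infty}^\infty dt\,\frac{\sin\mu t}{\sinh\pi t}\,x^{it}. \tag{A.2.1}$$

The integral $\int_{-\infty}^\infty dt\,e^{i\kappa t}/\cosh\pi t=1/\cosh\frac\kappa2$ gives, for any $\lambda>0$,

$$x^{1/2}\,r_\lambda(x)=\frac{\sqrt\lambda}{2\cosh\frac{z-\mu}2}=\int_{-\infty}^\infty dt\,\frac{\lambda^{1/2-it}}{2\cosh\pi t}\,x^{it}. \tag{A.2.2}$$

The norm bounds in section 4.2 follow from $|\sin\mu t|\le\mu|t|$, together with $\int_{-\infty}^\infty dt\;t/\sinh\pi t=\frac12$ and $\int_{-\infty}^\infty dt/\cosh\pi t=1$.
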